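\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Well-posedness with dependent unilateral constraints]{Well-posedness of second-order differential inclusions with dependent unilateral constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study frictionless mechanical systems with $d$ degrees of freedom and finitely many moving unilateral constraints, whose active gradients are only positively linearly independent. For analytic data, we prove existence and uniqueness for every initial state and every dissipative impact law, including Moreau's law with any restitution coefficient. This removes the linear independence hypothesis from Ballard's theorem. Uniqueness is known to fail for some $C^\infty$ forces. We prove that such forces are exceptional: after adding to a smooth force almost any polynomial in time of degree at most $2d-1$, the problem is well posed for all initial states and all impact laws at once. In particular, for a given impact law, a system of inelastic hard balls has a unique global motion from every initial state, through multiple collisions and inelastic collapse.

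\medskip\noindent\textsc{R\'esum\'e.}
Nous \'etablissons l'existence et l'unicit\'e du mouvement pour des contraintes unilat\'erales dont les gradients actifs sont seulement positivement ind\'ependants. Le r\'esultat vaut pour tout \'etat initial et toute loi de choc dissipative, lorsque les donn\'ees sont analytiques ou que la force est une fonction lisse g\'en\'erique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for a mechanical system whose configuration is confined to a moving set
$$C(t):=\{q\in\R^d,\ g_i(t,q)\geq0\ \text{ for } i=1,\dots,p\}.$$
Granular media and mechanisms with stops are described in this way. The constraints $g_i(t,q)$, the symmetric positive definite mass matrix $M(t,q)$ and the force $f(t,q,\dot q)$ are always of class $C^\infty$, and $\nabla$ is the gradient in $q$. We set
$$\Omega:=\{(t,q),\ q\in C(t)\},\qquad I(t,q):=\{i,\ g_i(t,q)=0\},$$
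$$\ell_i(t,q,u):=\partial_tg_i(t,q)+\ip{\nabla g_i(t,q)}{u}.$$
The admissible velocities form the polyhedron $V_{t,q}:=\{u,\ \ell_i(t,q,u)\geq0\ \ \forall i\in I(t,q)\}$. An \emph{admissible state} is a triple $(t_0,q_0,u_0)$ with $(t_0,q_0)\in\Omega$ and $u_0\in V_{t_0,q_0}$. The problem is
\begin{equation}\label{pb}
\left\{\begin{array}{l}
M(t,q)\,d\dot q+\mathrm N(C(t),q)\ni f(t,q,\dot q)\,dt,\\[3pt]
\dot q(t^+)=\J_{t,q(t)}(\dot q(t^-)),\\[3pt]
q(t_0)=q_0,\quad \dot q(t_0^+)=u_0,
\end{array}\right.
\end{equation}
where $\mathrm N$ is the proximal normal cone and $\J$ is an impact law. The standard example is Moreau's law \cite{Mo} with restitution coefficient $e\in[0,1]$,
\begin{equation}\label{moreau}
\J_{t,q}(u)=(1+e)\,\mathrm P_{V_{t,q}}(u)-e\,u,
\end{equation}
the projection being taken in the metric $M(t,q)$.

\medskip
Let us review what is known. M. Schatzman \cite{Sc1} constructed energy-conserving motions in convex sets, and M.D.P. Monteiro Marques \cite{MM} treated inelastic impacts on one smooth constraint. For several constraints, L. Paoli \cite{Pa1,Pa2} proved existence when the active gradients are linearly independent and their angles satisfy suitable conditions. F. Bernicot and A. Lefebvre-Lepot \cite{BL}, then F. Bernicot and J. Venel \cite{BV}, studied existence for $e=0$ under positive linear independence. Its pointwise form is the Mangasarian--Fromovitz condition:
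\begin{equation}\tag{$R_0$}\label{R0}
\forall (t,q)\in\Omega,\qquad 0\notin\operatorname{conv}\{\nabla g_i(t,q),\ i\in I(t,q)\}.
\end{equation}
These two papers do not address uniqueness, and we do not use their existence theorems.

Uniqueness can fail for a $C^\infty$ force, even with one degree of freedom \cite{Br,Sc1,Ba}. For analytic data it was proved by D. Percivale \cite{Pe} for elastic bounces and by Schatzman \cite{Sc2} in dimension one. The reference result is due to P. Ballard \cite{Ba}: the problem is well posed if the data are analytic and the constraints are fixed, with \emph{linearly independent} active gradients. For non-analytic forces, M. Carriero and E. Pascali \cite{CP} proved that uniqueness for the one-dimensional elastic bounce is generic in $L^1$.

Two questions remain. First, is the motion determined when the contacts are redundant? Linear independence already fails for seven equal discs in a hexagonal cluster: there are $12$ contacts, and their gradients span a space of dimension at most $14-3=11$. Second, in dimension $d$, is ill-posedness typical or exceptional among smooth forces? We answer both.

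\begin{df}\label{def:law}
Let $(t,q)\in\Omega$, and omit these arguments. A velocity $u$ is \emph{incoming} if $\ell_i(u)\leq0$ for all $i\in I$. A pair $(u^-,u^+)$ is a \emph{dissipative impact} if there are $\pi_i\geq0$ such that
$$M(u^+-u^-)=\sum_{i\in I}\pi_i\nabla g_i,\qquad \sum_{i\in I}\pi_i\big(\ell_i(u^-)+\ell_i(u^+)\big)\leq0.$$
An \emph{impact law} assigns to every $(t,q)\in\Omega$ and every incoming $u$ a velocity $\J_{t,q}(u)\in V_{t,q}$ such that $(u,\J_{t,q}(u))$ is a dissipative impact.
\end{df}

For fixed constraints, the inequality says that the kinetic energy does not increase. No regularity is required of $\J$. Under \eqref{R0}, the cone $\mathrm N(C(t),q)$ is generated by the vectors $-\nabla g_i$, $i\in I(t,q)$. We therefore write the inclusion with multipliers, as in \cite[Section 4]{BV}.

\begin{df}\label{def:sol}
A \emph{motion} on $[t_0,T)$ is a locally Lipschitz map $q$ with $q(t)\in C(t)$, such that $\dot q$ has bounded variation on compact subintervals and
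\begin{equation}\label{eq}
M(t,q)\,d\dot q=f(t,q,\dot q)\,dt+\sum_i\nabla g_i(t,q)\,d\mu_i\qquad\text{on }(t_0,T).
\end{equation}
Here $\mu_i$ is a nonnegative measure, finite on each $(t_0,t]$ and carried by $\{t,\ g_i(t,q(t))=0\}$. The motion is \emph{dissipative} if all the jumps of $\dot q$ are dissipative impacts. It is a \emph{solution} of \eqref{pb} if it satisfies the initial conditions, and the impact law at every $t\in(t_0,T)$.

Problem \eqref{pb} is \emph{well posed} if, for every impact law and every admissible state, there is a solution $q$ on some $[t_0,T^*)$ such that:
\begin{enumerate}
\item[a)] every solution is a restriction of $q$;
\item[b)] either $T^*=\infty$, or $|q|+|\dot q|$ is unbounded near $T^*$.
\end{enumerate}
\end{df}

\begin{thm}\label{thm:an}
Assume \eqref{R0}, and let $g_i$, $M$ and $f$ be real analytic. Then \eqref{pb} is well posed. Moreover, for every $t\in[t_0,T^*)$, the solution agrees with an analytic function on some interval $[t,t+\tau]$, $\tau>0$.
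\end{thm}

For smooth data we use the following assumption.
\begin{itemize}
\item[$(G)$] Near each point of $\Omega$, there is a $C^\infty$ change of variables $(t,q)\mapsto(t,x)$ in which the constraints active at this point are analytic.
\end{itemize}
It holds for analytic constraints. It also holds for all $C^\infty$ constraints with linearly independent active gradients, since these can be taken as coordinates.

\begin{thm}\label{thm:gen}
Assume \eqref{R0} and $(G)$, and let $M$ and $f$ be $C^\infty$. For Lebesgue almost every polynomial $P:\R\to\R^d$ of degree at most $2d-1$, Problem \eqref{pb} with force $f+P(t)$ is well posed. Moreover, the forces for which \eqref{pb} is well posed form a residual subset of $C^\infty(\R^{1+2d},\R^d)$.
\end{thm}

Well-posedness is thus prevalent in the sense of \cite{HSY}. The exceptional set depends neither on the initial state nor on the impact law, and the counterexamples quoted above show that it cannot be removed. In both theorems $T^*=\infty$ under the usual growth assumptions (Proposition \ref{prop:global}). Section \ref{sec:balls} gives the application to hard balls.

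\medskip
We keep Ballard's general plan: build a regular local motion from a power series, an idea going back to P. L\"otstedt \cite{Lo}, and compare it with any other motion through an energy estimate. With dependent gradients, however, the constraints are no longer coordinates and the motion does not determine the multipliers. The new ingredient is a time-dependent linear normalization of the polytope of positions that are accessible with a given energy. In the normalized variables the total reaction is controlled and the faces are almost at rest, however degenerate the polytope is. This yields a Lyapunov function which improves any polynomial rate of contact between the two motions.

Section \ref{sec:pre} gathers elementary facts. Section \ref{sec:loc} contains the local theory and the proof of Theorem \ref{thm:an}. Theorem \ref{thm:gen} is proved in Section \ref{sec:gen}, and hard balls are treated in Section \ref{sec:balls}. The Appendix solves a singular differential-algebraic system.

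\section{Preliminaries and definitions}\label{sec:pre}

Assumption \eqref{R0} is in force from now on. For a function $v$ of bounded variation, $v^\pm$ are the one-sided limits, $\bar v:=(v^++v^-)/2$, and pointwise values are those of $v^+$. If $M(t)$ is Lipschitz and symmetric, the chain rule reads
$$d\ip{Mv}{v}=2\ip{\bar v}{M\,dv}+\ip{\dot Mv}{v}\,dt.$$
A function is \emph{flat} at $0$ if it is $O(t^n)$ for all $n$.

\subsection{Good directions and impacts}

By \eqref{R0} and separation, each point of $\Omega$ has a \emph{good direction}: a vector $\xi$ such that $\ip{\nabla g_i}{\xi}\geq2$ for all constraints active at this point. Then $\ip{\nabla g_i}{\xi}\geq1$ nearby. In particular $V_{t,q}\neq\emptyset$. Along a motion, $\dot q^+$ is admissible and $\dot q^-$ is incoming, because $g_i(t,q(t))\geq0$.

\begin{lem}\label{lem:imp}
\begin{enumerate}
\item[(i)] Formula \eqref{moreau} defines an impact law for every $e\in[0,1]$.
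\item[(ii)] If $\ell_i(u)=0$ for all active $i$, every impact law fixes $u$. Hence a $C^1$ motion satisfies every impact law.
\item[(iii)] For a dissipative motion with velocity $u$, the multipliers can be chosen so that
\begin{equation}\label{diss}
\sum_i\ell_i(t,q,\bar u)\,d\mu_i\leq0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $u$ be incoming, $z=\mathrm P_V(u)$ and $u^+=(1+e)z-eu$. Then $M(z-u)=\sum\pi_i\nabla g_i$ with $\pi_i\geq0$ and $\pi_i\ell_i(z)=0$. We have $\ell_i(u^+)=(1+e)\ell_i(z)-e\ell_i(u)\geq0$. If $\pi_i>0$, then $\ell_i(u)+\ell_i(u^+)=(1-e)\ell_i(u)\leq0$.

(ii) With $u^+=\J(u)$, we have $\ip{M(u^+-u)}{u^+-u}=\sum\pi_i\ell_i(u^+)\leq0$.

(iii) At each jump, replace the atoms of the $\mu_i$ by the $\pi_i$ of Definition \ref{def:law}. A good direction bounds $\sum\pi_i$ by a constant times $|u^+-u^-|$, so the measures remain locally finite. At a contact time where $u$ is continuous, $g_i(t,q(t))$ is differentiable and minimal, so $\ell_i(t,q,u)=0$.
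\end{proof}

\subsection{Linear inequalities over an ordered field}

Ordered fields are a classical tool for parametric linear programs \cite{Je}. Fourier--Motzkin elimination is valid over any ordered field, and so are the lemmas of Farkas and Carath\'eodory. Thus, if $\ip Fz\geq0$ whenever $\ip{b_i}z\geq0$ for all $i$, then $F$ is a positive combination of a linearly independent subfamily of the $b_i$.

\begin{lem}\label{lem:qp}
Over an ordered field, let $H$ be a symmetric matrix with positive leading minors, let $F,b_i$ be vectors and let $a_i\geq0$. There are $w$ and $\lambda_i\geq0$ in the field such that
$$Hw+F=\sum\lambda_ib_i,\qquad a_i+\ip{b_i}w\geq0,\qquad\lambda_i(a_i+\ip{b_i}w)=0.$$
\end{lem}

\begin{proof}
Over $\R$, these are the optimality conditions of a feasible, strictly convex quadratic program. By Tarski's transfer principle, there is a solution in the real closure of the field. Record which factor vanishes in each product. The conditions become linear equations and inequalities. These are solvable in an ordered extension, hence in the field itself by elimination.
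\end{proof}

\section{Construction and uniqueness of a local solution}\label{sec:loc}

Fix an admissible state and translate so that $t_0=0$, $q_0=0$. We discard the constraints that are not active at this point, and fix a good direction $\xi$. The argument has four steps.
\begin{itemize}
\item Subsections \ref{ss:formal} and \ref{ss:real} produce a motion $q_*$ without impacts.
\item Subsection \ref{ss:first} gives a first bound on its distance to any dissipative motion.
\item Subsections \ref{ss:norm} and \ref{ss:impr} show that such a bound improves itself.
\item Subsection \ref{ss:end} deduces uniqueness and continues the solution.
\end{itemize}

\subsection{A formal solution}\label{ss:formal}

We order the field $\R((t))$ of formal Laurent series by the sign of the leading coefficient. In this subsection the data are replaced by their Taylor series, and $O(t^n)$ denotes an element of $t^n\R[[t]]$.

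\begin{prop}\label{prop:formal}
There are $\hat q\in u_0t+t^2\R[[t]]^d$, a set of indices $J$ and positive series $\hat\lambda_i\in\R[[t]]$, $i\in J$, such that
$$M(t,\hat q)\hat q''=f(t,\hat q,\hat q')+\sum_{i\in J}\hat\lambda_i\nabla g_i(t,\hat q).$$
Moreover $g_i(t,\hat q)\geq0$ for all $i$, with equality for $i\in J$, and the vectors $\nabla g_i(t,\hat q)$, $i\in J$, are independent over $\R((t))$.
\end{prop}

\begin{proof}
For $q\in u_0t+t^2\R[[t]]^d$, write $a_i=g_i(t,q)$, $b_i=\nabla g_i(t,q)$ and $F=M(t,q)q''-f(t,q,q')$. Given $\lambda\in\R[[t]]^p$, call $(q,\lambda)$ an \emph{approximation of order $n$} if
$$a_i\geq0,\quad\lambda_i\geq0,\quad\rho:=F-\sum\lambda_ib_i=O(t^{n-2}),\quad\sum\lambda_ia_i=O(t^{2n-2}).$$
Since $u_0$ is admissible, $(u_0t+c_1t^2\xi,0)$ is an approximation of order $2$ for a large real $c_1$.

Let $(q,\lambda)$ have order $n\geq2$. Apply Lemma \ref{lem:qp} with $H=n(n-1)t^{-2}M(t,q)$, and call the solution $(w,\tilde\lambda)$. Then
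$$\ip{Hw}w=-\sum\tilde\lambda_ia_i-\ip\rho w-\sum\lambda_i\ip{b_i}w\leq-\ip\rho w+\sum\lambda_ia_i.$$
If $w$ had order $m<n$, the left side would be positive of order $2m-2$, and the right side would have higher order. Hence $w=O(t^n)$. Pairing $Hw+F=\sum\tilde\lambda_ib_i$ with $\xi$ gives $\tilde\lambda=O(1)$.

Set $\tilde q=q+w+c_nt^{2n}\xi$. For a large real $c_n$, Taylor's formula shows that $g_i(t,\tilde q)-a_i-\ip{b_i}w$ is nonnegative and $O(t^{2n})$. Thus $g_i(t,\tilde q)\geq0$ and $\sum\tilde\lambda_ig_i(t,\tilde q)=O(t^{2n})$. The new residual is
$$M(t,q)\big(w''-n(n-1)t^{-2}w\big)+O(t^{n-1})=O(t^{n-1}).$$
So $(\tilde q,\tilde\lambda)$ has order $n+1$, and $\tilde q-q=O(t^n)$.

We obtain approximations $(q^n,\lambda^n)$ such that $q^n$ converges $t$-adically to a series $\hat q$. Let $\hat a_i$, $\hat b_i$, $\hat F$ be the corresponding quantities. Then $\hat a_i\geq0$, and $\lambda_i^n\to0$ whenever $\hat a_i\neq0$. As $\lambda^n=O(1)$, it follows that
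$$\hat F=\lim_n\sum_{\hat a_i=0}\lambda^n_i\hat b_i.$$
Hence $\ip{\hat F}z\geq0$ whenever $\ip{\hat b_i}z\geq0$ for all $i$ with $\hat a_i=0$. The lemmas of Farkas and Carath\'eodory give $J$ and $\hat\lambda$. Pairing with $\xi$ gives $\hat\lambda=O(1)$.
\end{proof}

\subsection{A motion without impacts}\label{ss:real}

The next statement is proved in the Appendix.

\begin{prop}\label{prop:real}
On some $[0,\tau]$ there are $C^\infty$ functions $q_*$ and $\lambda_i$, $i\in J$, with Taylor series $\hat q$ and $\hat\lambda_i$ at $0$, such that
\begin{equation}\label{dae}
M(t,q_*)\ddot q_*=f(t,q_*,\dot q_*)+\sum_{i\in J}\lambda_i\nabla g_i(t,q_*),\qquad g_i(t,q_*)=0\quad(i\in J).
\end{equation}
They are analytic if the data are analytic.
\end{prop}

Set $\lambda_i=0$ for $i\notin J$, and
$$a_i(t):=g_i(t,q_*(t)),\qquad b_i(t):=\nabla g_i(t,q_*(t)),\qquad r:=\sum\lambda_ib_i.$$
In the rest of the local analysis we assume the following quasi-analyticity property. It is automatic for analytic data.
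\begin{itemize}
\item[$(QA)$] If a polynomial with rational coefficients in $t$, the $a_i$, the $\lambda_i$ and the components of the $b_i$ is flat at $0$, then it vanishes for all small $t>0$.
\end{itemize}
By $(QA)$, each $a_i$ either vanishes for small $t$ or has a positive leading Taylor coefficient. Also $a_i(0)=0$. Hence, for small $t$,
\begin{equation}\label{signs}
a_i\geq0,\qquad\dot a_i\geq0,\qquad\lambda_i\geq0,\qquad\lambda_ia_i=0.
\end{equation}
So $q_*$ is a motion, with $d\mu_i=\lambda_i\,dt$.

\subsection{A first estimate}\label{ss:first}

Let $q$ be any dissipative motion with the same initial state, and let $w:=q-q_*$. We write $M=M(t,q(t))$, a Lipschitz function of $t$, and $M_0=M(0,0)$. Define
$$G_i(t,w):=g_i(t,q_*(t)+w)=a_i+\ip{b_i}w+\rho_i(t,w).$$
The remainder satisfies $|\rho_i|+|\partial_t\rho_i|\lesssim|w|^2$ and $|\nabla\rho_i|\lesssim|w|$. Subtracting \eqref{dae} from \eqref{eq}, and rewriting \eqref{diss}, we get
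\begin{gather}
M\,d\dot w=\sum\nabla G_i\,d\mu_i-r\,dt+O(|w|+|\dot w|)\,dt,\label{eqw}\\
\sum\big(\partial_tG_i+\ip{\nabla G_i}{\bar{\dot w}}\big)\,d\mu_i\leq0.\label{dissw}
\end{gather}
We measure the difference of the two motions by
$$E(t):=|\dot w|^2+\frac{|w|^2}{t^2}+|\ip rw|.$$

\begin{lem}\label{lem:first}
We have $E(t)=O(t^2)$.
\end{lem}

\begin{proof}
Let $\Theta(t)=\sup_{(0,t]}|\dot w|$, so that $|w|\leq t\Theta$. Pairing \eqref{eqw} with $\xi$ gives $\sum\mu_i((0,t])\lesssim t+\Theta$. By \eqref{signs}, $-\partial_tG_i\leq-\dot a_i+O(|w|)\leq O(|w|)$. Pairing \eqref{eqw} with $\bar{\dot w}$ and using \eqref{dissw}, we find $\Theta^2\lesssim t\Theta(t+\Theta)+t\Theta$. Thus $\Theta\lesssim t$ for small $t$.
\end{proof}

\subsection{Normalization of the accessible region}\label{ss:norm}

For $\beta\geq2$ and $0<\kappa\leq1$, we introduce the velocity scale $\eta(t):=\kappa t^{\beta-1}$ and the polytope
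$$S(t):=\big\{z\in\R^d,\quad a_i+\ip{b_i}z\geq0\ \ \forall i,\quad\ip rz\leq\eta^2,\quad|z|_\infty\leq t\eta\big\}.$$
Up to quadratic terms, it describes the displacements allowed by an energy $\eta^2$. It contains $0$. Since $\eta\leq t$, it also contains a ball of radius comparable to $\eta^2$ centred at $c\eta^2\xi$, for a small $c>0$. We use it in two situations.
\begin{itemize}
\item \emph{Case I}: $\beta\geq2$ is arbitrary and $\kappa=1$.
\item \emph{Case II}: $\beta$ is one sufficiently large number, and $\kappa\in(0,1]$ is arbitrary.
\end{itemize}
All constants and time intervals below may depend on $\beta$, but \emph{not on $\kappa$}. Given $\eps\in(0,1]$, we call a function $\varphi$ \emph{tame} if, for a constant $\varphi(0)$,
$$|\varphi-\varphi(0)|+t|\dot\varphi|+t^2|\ddot\varphi|\lesssim t^\eps.$$
Sums and products of tame functions are tame.

\begin{lem}\label{lem:norm}
In both cases, there are $\eps\in(0,1]$, invertible matrices $A(t)$ and positive functions $\sigma_i(t)$, with $|\dot\sigma_i|\lesssim\sigma_i/t$, such that for small $t$:
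\begin{enumerate}
\item[(a)] $A/(t\eta)$ is tame, and $B:=\dot AA^{-1}$ satisfies $tB=D+O(t^\eps)$, where $D$ is constant, $M_0D$ is symmetric and $M_0D\geq\beta M_0$;
\item[(b)] $A^{-1}S$ is uniformly bounded and contains a ball of fixed radius with a tame centre $Y(t)$;
\item[(c)] $a_i/\sigma_i$, $A^Tb_i/\sigma_i$ and $A^Tr/\eta^2$ are tame, and $a_i+|A^Tb_i|\gtrsim\sigma_i$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: two ordered fields.} By $(QA)$, the germs at $0^+$ of the polynomials considered there form an integral domain. Let $\K$ be its fraction field. A nonzero element of $\K$ is an integer power of $t$ times a smooth function that does not vanish at $0$. We order $\K$ by the sign for small $t>0$.

In Case I, let $\F$ be the field of germs generated by $\K$ and the \emph{monomials} $t^\gamma$, $\gamma\in\R$. Its nonzero elements are quotients of finite sums $\sum t^{\gamma_j}u_j$, with $u_j\in\K\setminus\{0\}$ and the $\gamma_j$ distinct modulo $\mathbb Z$. The terms of such a sum have distinct orders, so one of them dominates. Thus $\F$ is ordered.

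In Case II, let $\F=\K(\eta)$, where $\eta$ is for the moment an indeterminate, positive and smaller than all positive elements of $\K$. The \emph{monomials} are $t^k\eta^l$ with $k,l\in\mathbb Z$.

Call an element of $\F$ \emph{bounded} if it lies between two integers. In both cases, every nonzero element is a monomial times a bounded element with bounded inverse. Moreover, given finitely many elements of $\F$, for small $t$ they have the sign that they have in $\F$, and the bounded ones are tame for some $\eps$.

In Case II, this last assertion is understood after the substitution $\eta=\kappa t^{\beta-1}$, with $\beta$ large. Indeed, a nonzero element is a real multiple of a monomial times a quotient of two finite sums
$$1+t\varphi_0(t)+\sum_{j\geq1}t^{-k_j}\varphi_j(t)\eta^j,\qquad\varphi_j\text{ smooth}.$$
It suffices to take $\beta$ so large that all the terms $t^k\eta^l$ with $l>0$ that occur are $O(t)$, uniformly in $\kappa\leq1$. The construction below involves finitely many elements of $\F$, and $\beta$ is chosen after them.

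\textbf{Step 2: a simplex of maximal volume.} The inequalities defining $S$ have coefficients in $\F$. Its vertices are determined by Cramer's rule and finitely many signs. So, for small $t$, they are the values of finitely many fixed vectors of $\F^d$. Let $A_0$ be a matrix whose columns are $d$ of these vertices, with $|\det A_0|$ maximal. It is invertible because $S$ has interior points. By Cramer's rule again,
\begin{equation}\label{simplex}
\operatorname{conv}(0,e_1,\dots,e_d)\subset A_0^{-1}S\subset[-1,1]^d.
\end{equation}

\textbf{Step 3: choice of the axes.} Gaussian elimination over $\F$, always with the largest available pivot, gives $A_0=U_1\Delta W_1$. Here $U_1^{\pm1}$ and $W_1^{\pm1}$ have bounded entries, and $\Delta=\operatorname{diag}(m_1,\dots,m_d)$ with monomials $m_1\geq\dots\geq m_d$. As the entries of $A_0$ are at most $t\eta$ in absolute value, each $m_j/(t\eta)$ is bounded. Hence the constants $\alpha_j:=t\dot m_j/m_j$ satisfy $\alpha_j\geq\beta$.

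By the Gram--Schmidt process, there is a real upper triangular matrix $\Gamma$ such that $U:=U_1\Gamma$ satisfies $U(0)^TM_0U(0)=\mathrm{Id}$. Set $A:=U\Delta$. Then
$$A_0=AW,\qquad W:=\Delta^{-1}\Gamma^{-1}\Delta\,W_1.$$
Both $W$ and $W^{-1}$ are tame, because $m_k/m_j$ is bounded for $k\geq j$. So (b) follows from \eqref{simplex}. Next, $A/(t\eta)$ is tame and
$$tB=t\dot UU^{-1}+U\operatorname{diag}(\alpha_j)U^{-1}.$$
This gives (a) with $D=U(0)\operatorname{diag}(\alpha_j)U(0)^{-1}$.

Let $\sigma_i$ be the monomial having the size of the largest among $a_i$ and the absolute values of the entries of $A_0^Tb_i$. Finally, for $z\in S$ we have $0\leq\sum\lambda_i(a_i+\ip{b_i}z)=\ip rz\leq\eta^2$, so $A_0^Tr/\eta^2$ is bounded. Since $A=A_0W^{-1}$, we obtain (c).
\end{proof}

\subsection{Improvement of the decay}\label{ss:impr}

\begin{prop}\label{prop:key}
In both cases, there are $\delta,\tau_0,c_1>0$, independent of $\kappa$, such that for every $\tau\leq\tau_0$,
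$$E\leq t^{-\delta}\eta^2\ \text{ on }(0,\tau]\quad\Longrightarrow\quad E\leq c_1t^{\delta}\eta^2\ \text{ on }(0,\tau].$$
\end{prop}

\begin{proof}
Take $\delta:=\eps/3$, and set $y:=A^{-1}w$ and $v:=A\dot y=\dot w-Bw$. By assumption,
$$|\dot w|+|v|+|w|/t\lesssim t^{-\delta/2}\eta.$$

\textbf{Step 1: normalized variables.} Write $a_i+\ip{b_i}{Ay}=\sigma_i\varphi_i(t,y)$. By (c), $\varphi_i$ is affine in $y$, with tame coefficients whose norm is bounded from below. It is nonnegative on the ball in (b), so
\begin{equation}\label{inner}
\varphi_i(t,Y)\gtrsim1.
\end{equation}
Since $A^{-1}S$ is bounded, the ball of radius comparable to $\eta^2$ contained in $S$ gives $\|A^{-1}\|\lesssim\eta^{-2}$. Evaluating $\sigma_i\varphi_i$ at its centre gives $\sigma_i\gtrsim\eta^2$. In particular,
\begin{equation}\label{quad}
|w|^2\leq t^{2-\delta}\eta^2\lesssim t^{2-\delta}\sigma_i.
\end{equation}
For a large constant $c_2$, the point $\tilde w=w+c_2|w|^2\xi$ satisfies $a_i+\ip{b_i}{\tilde w}\geq0$, because $G_i(t,w)\geq0$. Also $\ip r{\tilde w}\leq O(t^{-\delta}\eta^2)$ and $|\tilde w|\lesssim t^{1-\delta}\eta$. So $ct^\delta\tilde w\in S$ for a small $c>0$. Together with \eqref{quad} and the bound on $A^{-1}$, this yields
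$$|y|\lesssim t^{-\delta}.$$
As $A$ is $\kappa t^\beta$ times a tame matrix, we deduce
\begin{equation}\label{Ader}
Bw=\dot Ay=\frac\beta tw+O(t^{\eps-\delta}\eta),\qquad\ddot Ay=\frac{\beta(\beta-1)}{t^2}w+O(t^{\eps-\delta-1}\eta).
\end{equation}
Finally, $\frac d{dt}(\dot Ay)=\ddot Ay+Bv$, so \eqref{eqw} becomes
\begin{equation}\label{eqv}
M\,dv=\sum\nabla G_i\,d\mu_i-\big(r+MBv+M\ddot Ay\big)\,dt+O(t^{-\delta/2}\eta)\,dt.
\end{equation}

\textbf{Step 2: size of the reaction.} We test the equation against an interior point, as in the classical variation estimates for sweeping processes \cite{MM}. Let $z:=AY-w$. Then
$$|\dot z|+|z|/t\lesssim t^{-\delta/2}\eta,\qquad|\ip rz|\lesssim t^{-\delta}\eta^2.$$
When $G_i(t,w)=0$, we have $\sigma_i\varphi_i(t,y)=-\rho_i$. By \eqref{inner} and \eqref{quad}, if $\tau_0$ is small,
$$\ip{\nabla G_i}z=\sigma_i\varphi_i(t,Y)+O(t^{2-\delta}\eta^2)\gtrsim\sigma_i.$$
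Hence \eqref{eqw} gives
$$d\ip{M\dot w}z\geq c\sum\sigma_i\,d\mu_i-O(t^{-\delta}\eta^2)\,dt.$$
Since $|\ip{M\dot w}z|\lesssim t^{1-\delta}\eta^2$, integration yields
\begin{equation}\label{mass}
\int_{(t/2,t]}\sum\sigma_i\,d\mu_i\lesssim t^{1-\delta}\eta(t)^2.
\end{equation}

\textbf{Step 3: work of the reaction.} Differentiating $G_i(t,A(t)y)$ in $t$ at fixed $y$, we get
$$\partial_tG_i+\ip{\nabla G_i}{Bw}=\dot\sigma_i\varphi_i+\sigma_i\partial_t\varphi_i+O(|w|^2/t).$$
When $G_i=0$, the first term on the right is $O(|w|^2/t)$. By tameness and \eqref{quad}, the whole right side is then $O(t^{\eps-\delta-1}\sigma_i)$. Thus \eqref{dissw} implies
\begin{equation}\label{work}
\sum\ip{\nabla G_i}{\bar v}\,d\mu_i\leq O(t^{\eps-\delta-1})\sum\sigma_i\,d\mu_i.
\end{equation}
When $G_i=0$, we also have
\begin{equation}\label{vir}
\ip{\nabla G_i}w=-a_i+O(|w|^2)\leq O(t^{2-\delta})\,\sigma_i.
\end{equation}

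\textbf{Step 4: a Lyapunov function.} Define
$$K:=\frac{\ip{Mv}v}{2\eta^2},\qquad\Pi:=\frac{\ip rw}{\eta^2},\qquad Q:=\frac{\ip{Mw}w}{2t^2\eta^2},\qquad H:=\frac{\ip{Mv}w}{t\eta^2}.$$
Let $\omega$ stand for any measure on $(0,\tau]$ such that $|\omega|((t/2,t])\lesssim t^{\eps-2\delta}$. We claim that
\begin{align}
dK&\leq-\big[(4\beta-2)K+\beta(\beta-1)H\big]\frac{dt}t-\frac{\ip rv}{\eta^2}\,dt+\omega,\label{dK}\\
d\Pi&=\frac{\ip rv}{\eta^2}\,dt+\omega,\qquad dQ=H\frac{dt}t+\omega,\label{dP}\\
dH&\leq\big[2K-\Pi-2\beta(\beta-1)Q-(2\beta-1)H\big]\frac{dt}t+\omega.\label{dH}
\end{align}
In each computation, the terms containing $\dot M$ or the remainder of \eqref{eqv} go into $\omega$.

For \eqref{dK}, pair \eqref{eqv} with $\bar v/\eta^2$. The reaction is bounded by \eqref{work} and \eqref{mass}. By (a), $\ip{MBv}v\geq\frac\beta t\ip{Mv}v-O(t^{\eps-1}|v|^2)$, which contributes $-2\beta K/t$. The derivative of $\eta^{-2}$ contributes $-2(\beta-1)K/t$. The term $M\ddot Ay$ gives $-\beta(\beta-1)H/t$ by \eqref{Ader}.

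For \eqref{dP}, write $\Pi=\ip{A^Tr/\eta^2}y$ and use (c). The formula for $dQ$ follows from $\dot w=v+\beta w/t+O(t^{\eps-\delta}\eta)$.

For \eqref{dH}, pair \eqref{eqv} with $w/(t\eta^2)$. The reaction is bounded by \eqref{vir} and \eqref{mass}. The terms $r$ and $M\ddot Ay$ give $-\Pi/t$ and $-2\beta(\beta-1)Q/t$. Since $M_0D$ is symmetric, \eqref{Ader} gives
$$\ip{MBv}w=\ip{MBw}v+O(t^{\eps-\delta}\eta^2)=\frac\beta t\ip{Mv}w+O(t^{\eps-2\delta}\eta^2),$$
which contributes $-\beta H/t$. Finally, $\ip{Mv}{\dot w}/(t\eta^2)$ contributes $(2K+\beta H)/t$, and the derivative of $(t\eta^2)^{-1}$ contributes $-(2\beta-1)H/t$. This proves the claim.

Now set $L:=K+\Pi+H+(\beta^2+\beta-1)Q$. The terms in $H$ cancel, and
$$dL\leq-\big[(4\beta-4)K+\Pi+2\beta(\beta-1)Q\big]\frac{dt}t+\omega.$$
We have $|H|\leq K/2+2Q$. By \eqref{signs} and \eqref{quad},
$$\Pi=\eta^{-2}\sum\lambda_i(G_i-\rho_i)\geq-O(t^{2-\delta}).$$
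For $\beta\geq2$ we have $4\beta(\beta-1)\geq\beta^2+\beta+1$. It follows that
$$dL\leq-\frac L2\,\frac{dt}t+\omega,\qquad\frac E{\eta^2}\lesssim K+|\Pi|+Q\lesssim L+O(t^{2-\delta}).$$
Since $|L|\lesssim t^{-\delta}$ and $\delta<1/2$, the function $t^{1/2}L$ tends to $0$ at $0$. Integrating $d(t^{1/2}L)\leq t^{1/2}\omega$ over dyadic intervals gives $L\leq O(t^{\eps-2\delta})=O(t^\delta)$, as required.
\end{proof}

\subsection{Uniqueness and continuation}\label{ss:end}

\begin{thm}\label{thm:loc}
Under $(QA)$, every dissipative motion with the given initial state coincides with $q_*$ for small times.
\end{thm}

\begin{proof}
Let $\beta^*$ be the supremum of the $\beta$ such that $E=O(t^{2\beta-2})$. By Lemma \ref{lem:first}, $\beta^*\geq2$. Suppose that $\beta^*$ is finite, and consider Case I with $\beta=\beta^*$. By definition of $\beta^*$, the hypothesis of Proposition \ref{prop:key} holds for small $\tau$. The conclusion $E=O(t^{2\beta^*-2+\delta})$ is a contradiction. So $E$ is flat.

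Now take $\beta,\delta,\tau_0,c_1$ from Case II. Choose $\tau\leq\min(\tau_0,1)$ such that $c_1\tau^\delta\leq1/2$ and
$$\kappa^2:=\sup_{0<t\leq\tau}E(t)/t^{2\beta-2}\leq1.$$
If $\kappa>0$, Proposition \ref{prop:key} applies with this value of $\kappa$ and gives $\kappa^2\leq\kappa^2/2$. Hence $\kappa=0$, and $w=0$ on $[0,\tau]$.
\end{proof}

\begin{prop}\label{prop:cont}
Suppose that each admissible state gives rise to a smooth local motion, with which every dissipative motion from this state coincides for small times. Then \eqref{pb} is well posed.
\end{prop}

\begin{proof}
By Lemma \ref{lem:imp}(ii), the smooth motion is a local solution. If two solutions agree up to a time $t_1$, they have the same position there. They also have the same right velocity, by the impact law or the initial condition. Both are dissipative, so they agree beyond $t_1$. Hence all solutions are restrictions of a single one, defined on some $[t_0,T^*)$.

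Suppose that $T^*<\infty$ and that $\dot q$ is bounded. Then $q$ has a limit $q_1\in C(T^*)$. Pairing \eqref{eq} with a good direction at $(T^*,q_1)$ shows that the $\mu_i$ are finite near $T^*$. So $\dot q$ has bounded variation up to $T^*$, and its left limit is incoming. We apply the impact law and restart from the resulting admissible state. This extends the solution, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
At every admissible state, $q_*$ and $\lambda$ are analytic, so $(QA)$ holds. Apply Theorem \ref{thm:loc} and Proposition \ref{prop:cont}.
\end{proof}

\begin{prop}\label{prop:global}
Suppose that \eqref{pb} is well posed, that $M$ is constant and that $|f|\lesssim1+|q|+|u|$ on bounded time intervals. Suppose also that, on such intervals, there is a Lipschitz field $\zeta$ with $\zeta(t,q)\in V_{t,q}$ on $\Omega$. Then $T^*=\infty$.
\end{prop}

\begin{proof}
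Let $u=\dot q$. By \eqref{diss}, $\sum\ip{\nabla g_i}{\bar u-\zeta}\,d\mu_i=\sum(\ell_i(\bar u)-\ell_i(\zeta))\,d\mu_i\leq0$. Thus $X:=1+|q|^2+\ip{M(u-\zeta)}{u-\zeta}$ satisfies $dX\leq O(X)\,dt$, and Gronwall's lemma applies.
\end{proof}

For fixed constraints one takes $\zeta=0$. Under the uniform assumptions $(A1)$--$(A4)$ and $(R_\rho)$ of \cite[Section 4]{BV}, there are uniformly bounded good directions, valid on balls of a fixed radius. Summing them with uniformly Lipschitz cutoffs of bounded overlap, and multiplying by a large constant, gives $\zeta$.

\section{Generic smooth forces}\label{sec:gen}

We now prove Theorem \ref{thm:gen}, by showing that a failure of $(QA)$ imposes too many conditions on the Taylor coefficients of the force.

We call a set \emph{definable} if it is globally subanalytic, and use the following facts \cite{BM,DM}.
\begin{itemize}
\item The class contains the bounded semianalytic sets and is stable under first-order definitions. Each definable set is a finite union of connected analytic submanifolds.
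\item For nonempty definable $X$, we have $\dim(\overline X\setminus X)<\dim X$. If a definable map on $X$ has fibres of dimension at most $k$ and image of dimension at most $l$, then $\dim X\leq k+l$.
\item (\L ojasiewicz.) If $\varphi,\psi$ are continuous and definable on a compact set, and $\psi$ vanishes wherever $\varphi$ does, then $|\psi|^\nu\lesssim|\varphi|$ for some $\nu>0$.
\end{itemize}

The first lemma is an analogue of the dimension bound for truncated arcs on an algebraic variety \cite{DL}.

\begin{lem}\label{lem:jets}
Let $Z\subset\R\times\R^m$ be definable, with $\dim Z\leq d$, and let $t_0\in\R$. Let $X_n$ be the set of polynomials $\pi:\R\to\R^m$ of degree at most $n$ for which there are points $(t_0+s_k,z_k)\in Z$ with $s_k\searrow0$ and $z_k-\pi(s_k)=o(s_k^n)$. Then $\dim X_n\leq(d-1)(n+1)$.
\end{lem}

\begin{proof}
Truncation maps $X_n$ into $X_{n-1}$, with the convention $X_{-1}=\{0\}$. Fix $\pi_-\in X_{n-1}$ and consider
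$$Z':=\big\{\big(s,s^{-n}(z-\pi_-(s))\big),\ s>0,\ (t_0+s,z)\in Z\big\}.$$
This set has dimension at most $d$. If $\pi_-+cs^n\in X_n$, then $(0,c)\in\overline{Z'}\setminus Z'$. So the fibres of the truncation have dimension at most $d-1$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
\textbf{Step 1: countably many cases.} Cover $\Omega$ by countably many open boxes $\mathcal U$, each relatively compact in a chart $(t,x)$ given by $(G)$. We choose the charts so that each constraint is either analytic or positive there, and we discard the positive ones.

Write $q=\Psi(t,x)$ and multiply \eqref{eq} by $(\partial_x\Psi)^T$. We get an equation of the same form, with the same multipliers. The quantities $\ell_i$ and the dissipative impacts are unchanged. We can therefore apply Section \ref{sec:loc} in the chart. By Theorem \ref{thm:loc} and Proposition \ref{prop:cont}, it suffices to exclude the forces for which $(QA)$ fails at some state.

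Fix a box $\mathcal U$, a set of indices $J$ and an integer $\Lambda$. Fix also a polynomial $h$ with rational coefficients in $t-t_0$, the $\lambda_i$ ($i\in J$), the $g_i$ and their first derivatives in $x$. There are countably many such choices. Let
$$\mathcal M:=\big\{(t,x,\lambda)\in\mathcal U\times(-\Lambda,\Lambda)^J,\quad g_J(t,x)=0,\quad\operatorname{rank}\partial_xg_J=|J|\big\},$$
where $g_J=(g_i)_{i\in J}$. It is a bounded definable analytic manifold, of dimension
$$1+(d-|J|)+|J|=d+1.$$
Let $Z_{t_0}$ be the union of $\overline{\mathcal M}\setminus\mathcal M$ and of the boundary of $\{h=0\}$ relative to $\mathcal M$. By analyticity, this boundary consists of the zeros of $h$ in the components of $\mathcal M$ where $h\not\equiv0$. Hence $\dim Z_{t_0}\leq d$, and the family $(Z_{t_0})$ is definable.

Take $n:=2d+1$. Let $X$ be the set of pairs $(t_0,\pi)$ such that $\pi$ belongs to the set $X_n$ associated with $Z_{t_0}$ and $t_0$. It is definable, and Lemma \ref{lem:jets} gives
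\begin{equation}\label{dimX}
\dim X\leq1+(d-1)(2d+2)=2d^2-1.
\end{equation}
The set $X$ does not depend on the force.

\textbf{Step 2: a failure of $(QA)$ gives a point of $X$.} Suppose that $(QA)$ fails at a state with initial time $t_0$. Let $x_*$ and $\lambda$ be given by Proposition \ref{prop:real}. For one of the choices above, the curve $\gamma(t)=(t,x_*(t),\lambda(t))$ lies in $\mathcal M$ for small $t-t_0>0$, and $h\circ\gamma$ is flat at $t_0$ without vanishing identically.

This curve stays in one component $\mathcal M'$ of $\mathcal M$, on which $h\not\equiv0$. All the zeros of $h$ in $\overline{\mathcal M'}$ belong to $Z_{t_0}$. By the \L ojasiewicz inequality, $\operatorname{dist}(\gamma(t),Z_{t_0})$ is flat at $t_0$. So for small $s>0$ there are points $(t_0+s',z)\in Z_{t_0}$ within $O(s^{n+1})$ of $\gamma(t_0+s)$, and then $s'\sim s$. Consequently, the Taylor polynomial $\pi$ of degree $n$ of $(x_*,\lambda)$ at $t_0$ satisfies $(t_0,\pi)\in X$.

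\textbf{Step 3: counting.} Let the force be $f+P$, with $\deg P\leq n-2=2d-1$. In the original variables, \eqref{dae} reads
$$P(t)=M(t,q_*)\ddot q_*-f(t,q_*,\dot q_*)-\sum_{i\in J}\lambda_i\nabla g_i(t,q_*).$$
The Taylor coefficients of the right side at $t_0$, up to order $n-2$, are smooth functions of $(t_0,\pi)$. They determine $P$. Thus $P=\Xi_f(t_0,\pi)$, where $\Xi_f$ is smooth on a neighbourhood of $X$. The space of polynomials $P$ has dimension $2d^2$. By \eqref{dimX}, the set $\Xi_f(X)$ is Lebesgue null. Taking the union over the countably many choices proves the first assertion.

Finally, $X$ is a countable union of compact sets $X'$. For each of them, the set $\{f,\ 0\in\Xi_f(X')\}$ is closed in $C^\infty$. It has empty interior, since $\Xi_{f+P}=\Xi_f-P$ and $\Xi_f(X')$ is null. Outside the countable union of these sets, $(QA)$ holds at every state. This proves the second assertion.
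\end{proof}

\section{A particular case: hard balls}\label{sec:balls}

Consider $N$ frictionless balls in $\R^n$, with centres $x_j$, positive masses and positive radii $R_j$. Here $q=(x_1,\dots,x_N)$, the matrix $M$ is constant, and the constraints are
$$g_{jk}(q)=|x_j-x_k|^2-(R_j+R_k)^2.$$
A flat wall adds an affine constraint for each ball. At a binary collision, \eqref{moreau} is the usual restitution rule.

For $e<1$, infinitely many collisions can occur in finite time. This inelastic collapse is stable under perturbation of the initial data, and it obstructs the construction of the flow one collision at a time; see T. Dolmaire and J.J.L. Vel\'azquez \cite{DV}.

\begin{cor}\label{cor:balls}
Let the force be analytic and satisfy the growth bound of Proposition \ref{prop:global}; it may for instance be zero or gravity. Fix an impact law, for example \eqref{moreau} with any $e\in[0,1]$. Then every admissible state gives rise to a unique solution, defined for all later times, in each of the following cases:
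\begin{enumerate}
\item[(i)] the balls move in $\R^n$ or in a half-space;
\item[(ii)] they move in a convex polyhedron and have radii $sR_j$, where $s>0$ avoids a finite set depending only on the polyhedron and the $R_j$.
\end{enumerate}
For a $C^\infty$ force $f$ with the same growth, the conclusion holds for $f+P(t)$, for almost every polynomial $P$ of degree at most $2nN-1$.
\end{cor}

\begin{proof}
By Theorems \ref{thm:an} and \ref{thm:gen}, and Proposition \ref{prop:global} with $\zeta=0$, we only have to check \eqref{R0}.

In case (i), put the origin on the wall if there is one. Then $\ip{\nabla g}q>0$ for every active constraint $g$, which gives \eqref{R0}.

In case (ii), write the constraints as $\varphi_a(q)\geq s$. Here $\varphi_a$ is either $|x_j-x_k|/(R_j+R_k)$, or the signed distance from $x_j$ to a wall divided by $R_j$. This does not change the directions of the active gradients. For a set $\Sigma$ of indices, let $X_\Sigma$ be the semialgebraic set where the $\varphi_a$, $a\in\Sigma$, have a common positive value and $0$ lies in the convex hull of their gradients.

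Along a $C^1$ path in $X_\Sigma$, the derivative of the common value equals $\ip{\nabla\varphi_a}{\dot q}$ for every $a\in\Sigma$. Taking a convex combination shows that it is zero. Since $X_\Sigma$ is a finite union of connected manifolds, the common value takes finitely many values on it. For any other $s$, \eqref{R0} holds.
\end{proof}

Thus the motion continues uniquely after a collapse, including in clusters with redundant contacts. A law has to be prescribed at multiple collisions, and we do not claim that the solution is independent of this choice or continuous in the initial data.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:real}]
If $J=\emptyset$, the system is an ordinary differential equation. Otherwise let $k=|J|$, $G(t,q)=\partial_qg_J(t,q)$ and $\hat G=G(t,\hat q)$. The matrix $\hat G$ has rank $k$ over $\R((t))$, but its rank may be smaller at $t=0$.

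\textbf{Step 1: desingularization of the constraints.} If the rows of $\hat G(0)$ are dependent, make a constant invertible change of rows so that one row vanishes at $0$, and divide this row by $t$. This lowers by one the least order of the $k\times k$ minors, so the process stops. We obtain a matrix $T(t)$ of Laurent polynomials, invertible for $t\neq0$, such that $T\hat G$ has entries in $\R[[t]]$ and its value $G_0$ at $0$ has rank $k$. Let $k_0\geq0$ be such that $T=O(t^{-k_0})$, and let $n:=k_0+2$.

Let $q_n$ and $\lambda_n$ be the truncations of $\hat q$ and $\hat\lambda$ at degree $n$. We look for
$$q_*=q_n+t^ny,\qquad\lambda=\lambda_n+t^{n-2}T^T\nu.$$
Since $g_J(t,\hat q)=0$, we have
$$Tg_J(t,q_n)=-T\hat G(\hat q-q_n)+O(t^{2n+2-k_0})=O(t^{n+1}).$$
Taylor's formula in $y$ then shows that
$$\gamma(t,y):=t^{-n}T(t)\,g_J(t,q_n+t^ny)=G_0y+t\gamma_1(t,y),$$
with $\gamma_1$ smooth. Note that $\partial_y\gamma=TG(t,q_n+t^ny)$. Here and below, smooth functions are analytic if the data are.

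\textbf{Step 2: reduction to a fixed point.} Let $\theta=t\,\frac d{dt}$ and $z=(\theta+n)(\theta+n-1)y$, so that $(t^ny)''=t^{n-2}z$. The pair $(q_n,\lambda_n)$ satisfies the first equation of \eqref{dae} up to $O(t^{n-1})$, and $\dot q_*-\dot q_n=t^{n-1}(\theta+n)y$. Divide this equation by $t^{n-2}$, and replace the constraint by $(t^n\gamma(t,y))''=0$. We obtain
\begin{equation}\label{saddle}
Mz-(\partial_y\gamma)^T\nu=t\,\varphi(t,y,\theta y),\qquad(\partial_y\gamma)\,z=t\,\psi(t,y,\theta y),
\end{equation}
with $\varphi$ and $\psi$ smooth. The matrix of this linear system in $(z,\nu)$ is invertible at $t=0$, since $M(0,0)$ is positive definite and $G_0$ has rank $k$. So, near the origin, \eqref{saddle} is equivalent to
$$z=t\,\Phi(t,y,\theta y),\qquad\nu=t\,\Phi_1(t,y,\theta y),$$
with $\Phi$ and $\Phi_1$ smooth. We recover $(y,\theta y)=:\mathcal Kz$ from $z$ by
$$y(t)=\int_0^1(1-s)s^{n-2}z(st)\,ds,\qquad(\theta+n)y(t)=\int_0^1s^{n-2}z(st)\,ds.$$
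For small $\tau$, the map $z\mapsto t\Phi(t,\mathcal Kz)$ is a contraction of a small ball of $C([0,\tau],\R^d)$. For analytic data, we use instead the bounded holomorphic functions on $\{|t|<\tau\}$ that are real on the real axis. Let $z$ be the fixed point.

\textbf{Step 3: regularity and identification.} Suppose that $z\in C^m([0,\tau])$. Then $\mathcal Kz\in C^m$. Also $\theta\mathcal Kz\in C^m$, since it is a linear combination of $z$ and $\mathcal Kz$. Hence
$$\dot z=\Phi+t\,\partial_t\Phi+\partial_{(y,\theta y)}\Phi\cdot\theta\mathcal Kz$$
is of class $C^m$. By induction, $z\in C^\infty([0,\tau])$.

The equation $z=t\Phi(t,\mathcal Kz)$ determines the Taylor coefficients of $z$ recursively. The formal solution $(\hat q,\hat\lambda)$ satisfies the same equations. So $q_*$ and $\lambda$, which are smooth because $n-2\geq k_0$, have Taylor series $\hat q$ and $\hat\lambda$. Finally, $t^n\gamma(t,y)$ is affine in $t$ and $O(t^2)$, so it vanishes. Therefore $g_J(t,q_*)=0$.
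\end{proof}

\end{document}
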